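\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\FPC}{\mathrm{FPC}}
\newcommand{\NP}{\mathrm{NP}}
\newcommand{\PT}{\mathrm{P}}
\newcommand{\GapSSE}{\mathrm{GapSSE}}
\newcommand{\GapXOR}{\mathrm{Gap3XOR}}
\newcommand{\tp}{\mathrm{tp}}
\newcommand{\cut}{\mathrm{cut}}
\newcommand{\val}{\mathrm{val}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}

\title{Small-Set Expansion has Logarithmic Counting Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Atserias and Dawar, Tucker-Foltz, and Dawar and Moln\'ar have shown that many results on the hardness of approximation hold unconditionally for logics with counting. For 3XOR, $2$-to-$2$ games and graph colouring, separating good instances from bad ones takes polynomially many variables. We show that this fails for the Small-Set Expansion Hypothesis of Raghavendra and Steurer. If two regular $n$-vertex graphs are equivalent in counting logic with $O(\epsilon^{-2}\delta^{-1}\log n)$ variables, and one has a set of measure $\delta$ and expansion $\phi$, then the other has a set of the same measure and expansion at most $10\sqrt{\phi}+\epsilon$. Under the hypothesis, no polynomial-time computable quantity approximates expansion this well. The bound extends to partitions into any number of parts. We also show that, on small-set expanders, the value of a $d$-to-$d$ game over any alphabet is nearly invariant under equivalence with logarithmically many variables. It follows that no reduction definable in fixed-point logic with counting leads from 3XOR, 3SAT or $2$-to-$2$ games to small-set expansion.
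\end{abstract}

\section{Introduction}

For two decades, the main open question in the hardness of approximation was Khot's unique games conjecture~\cite{Khot02}. The $2$-to-$2$ theorem of Khot, Minzer and Safra~\cite{KMS} went part of the way, and a proof of the full conjecture was released in 2026~\cite{OAIUG}. A stronger assumption remains, as far as we know, unresolved. The \emph{Small-Set Expansion Hypothesis} (SSEH) of Raghavendra and Steurer~\cite{RS10} says that it is $\NP$-hard to tell whether a graph has a small set of vertices that keeps almost all of its edges, or whether every such set loses almost all of them. It implies the unique games conjecture, and it is equivalent to the restriction of that conjecture to games whose constraint graphs mildly expand small sets~\cite{RST12}. Given a graph with a set of measure $\delta$ and expansion $\phi$, semidefinite programming finds a set of measure $O(\delta)$ and expansion $O(\sqrt{\phi\log(1/\delta)})$~\cite{RST10}. According to SSEH, the dependence on $\delta$ cannot be removed.

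Such questions also have an unconditional form. The \emph{counting width} of a problem is the number of variables that first-order logic with counting needs to separate its positive and negative instances of size $n$. Problems definable in fixed-point logic with counting ($\FPC$) have bounded counting width. Atserias and Dawar~\cite{AD19} proved linear lower bounds on the counting width of approximating 3XOR and 3SAT. Tucker-Foltz~\cite{TF24} obtained undefinable gaps for unique games. Dawar and Moln\'ar~\cite{DM25} implemented the reduction of Khot, Minzer and Safra in first-order logic, and so established lower bounds for $2$-to-$2$ games with perfect completeness and for colouring $3$-colourable graphs. At the time, the $\NP$-hardness of these two problems was conjectural. It has since been proved~\cite{FMW26,OAI21}. Counting width has thus been a good guide to hardness, and it is natural to ask what it says about SSEH.

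In this paper we show that it points the other way. The gap problem of SSEH has counting width $O(\log n)$. More precisely, for every fixed $\delta$, equivalence in counting logic with $O(\log n)$ variables preserves the expansion of sets of measure $\delta$ up to the square root that is lost in Cheeger's inequality, with a constant that does not depend on $\delta$. The result holds for all graphs, and it is a special case of a theorem on partitions into arbitrarily many parts. The only general route to an upper bound that we know of in earlier work goes through the subexponential algorithm of Arora, Barak and Steurer~\cite{ABS15} and the definability of semidefinite hierarchies~\cite{AF23,DW17}. That route gives bounds polynomial in $n$.

Our second theorem concerns games. The instances produced by known reductions contain small sets that expand poorly, and this is the usual informal explanation of why those reductions do not prove SSEH. We show that such sets are present in \emph{every} pair of instances witnessing superlogarithmic counting width. If two $d$-to-$d$ games are equivalent with $O(\log n)$ variables, then their values differ by at most about $d$ times the largest eigenvalue that the constraint graph has on a small set. Together with the known lower bounds, our results also show that small-set expansion cannot be reached from 3XOR, or from any of the problems treated in~\cite{DM25}, by a definable reduction.

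The proofs rest on one observation. After naming $O(\log n)$ vertices, we can ensure that naming one more changes very little. A vector that is definable from one more vertex, and is orthogonal to everything already definable, must then be concentrated on a small set. Hence any solution splits into a definable part, which can be copied to an equivalent graph, and a local part, which can be replaced by random choices.

Naming vertices until a refinement procedure stabilizes is an old technique~\cite{Babai81}. The closest use of it that we know is by Dahan, Grohe, Neuen and Novotn\'y~\cite{DGNN26}, who show that $O(\epsilon^{-1}\log n)$ variables distinguish graphs at edit distance $\epsilon n^2$. Pikhurko and Verbitsky~\cite{PV26} show that the logarithm is necessary there. Those results concern dense graphs, whereas our errors are measured relative to the number of edges. Our potential function resembles that of global correlation rounding~\cite{BRS11}. The comparison of $\ell_1$ and $\ell_2$ norms is as in~\cite{ABS15}, and the rounding uses correlated sampling~\cite{KT02}, applied to squared coordinates as in~\cite{BHHRRS08}. Our bound for unique games should be compared with the algorithms for expanders~\cite{AKKSTV08} and for \emph{certified} small-set expanders~\cite{BBKSS21}. We need no certificate, but we obtain an invariance theorem and not an algorithm. In particular, we do not refute SSEH itself, and we do not determine whether the logarithm can be replaced by a constant.

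Section~\ref{sec:prelim} contains the definitions. In Section~\ref{sec:decomp} we state the two main theorems and construct the decomposition. The proofs are completed in Section~\ref{sec:inv}, and the consequences are drawn in Section~\ref{sec:conseq}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Expansion}

A \emph{graph} is a finite undirected multigraph without isolated vertices. Loops are allowed. We write $\mu$ for its adjacency matrix, scaled so that the entries sum to $1$. We put $\pi(u)=\sum_v\mu(u,v)$ and let $D$ be the diagonal matrix with entries $\pi(u)$. Both $\mu$ and $\pi$ are regarded as probability measures. The \emph{expansion} of a non-empty set $S\subseteq V$ is
\[
\Phi(S)=\mu\bigl(S\times(V\setminus S)\bigr)/\pi(S).
\]
For a regular graph $G$ on $n$ vertices, $\Phi_G(\delta)$ is the least expansion of a set of exactly $\lceil\delta n\rceil$ vertices. The problem $\GapSSE(\gamma,\delta)$ is to separate the regular graphs with $\Phi_G(\delta)\le\gamma$ from those with $\Phi_G(\delta)\ge1-\gamma$.

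\begin{conjecture}[SSEH~\cite{RS10}]
For every $\gamma\in(0,\frac12)$ there is a $\delta>0$ such that $\GapSSE(\gamma,\delta)$ is $\NP$-hard.
\end{conjecture}

A \emph{labelling} is a map $\chi:V\to[q]$. Its \emph{size vector} $s\in\RR^q$ has entries $s_a=\pi(\chi^{-1}(a))$, and
\[
\cut(\chi)=\mu\bigl(\{(u,v)\mid\chi(u)\ne\chi(v)\}\bigr),\qquad \sigma(s)=1-\|s\|^2 .
\]
Throughout, $\|\cdot\|$ is the Euclidean norm of a vector or the operator norm of a matrix. For probability vectors we write $\TV(p,p')=\frac12\sum_a|p_a-p'_a|$. For $x:V\to\RR^q$ we write
\[
\|x\|_{1,\pi}=\sum_u\pi(u)\|x(u)\|,\qquad \|x\|_{2,\pi}^2=\sum_u\pi(u)\|x(u)\|^2 .
\]

\paragraph*{Small-set eigenvalue}
Let $\lambda_\delta(G)$ be the maximum of $\psi^{T}\mu\psi$ over all $\psi:V\to\RR_{\ge0}$ with $\|\psi\|_{2,\pi}\le1$ whose support has measure at most $\delta$. If $\phi$ is the least expansion of a set of measure at most $\delta$, then
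\[
1-\phi\ \le\ \lambda_\delta(G)\ \le\ \sqrt{1-\phi^2}.
\]
The first inequality comes from indicator functions, and the second is Cheeger's inequality for functions with small support. We mention this only to explain the parameter. It is not used in the proofs.

\subsection{Label Cover Games}

A \emph{game} consists of a graph without loops, an alphabet $[q]$ and, for each edge $e$, an orientation $(u,v)$ and a relation $\Pi(e)\subseteq[q]^2$. A labelling $\chi$ satisfies $e$ if $(\chi(u),\chi(v))\in\Pi(e)$. The value $\val(G)$ is the largest fraction of the edges that a labelling can satisfy. The game is \emph{$d$-bounded} if each $\Pi(e)$ relates every label, on either side, to at most $d$ labels. Thus $d$-to-$d$ and $d$-to-$1$ games are $d$-bounded, and unique games are $1$-bounded. For a game $G$, the symbols $\mu$, $\pi$ and $\lambda_\delta(G)$ refer to the underlying graph.

\subsection{Counting Width}

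We write $C^k$ for first-order logic with counting quantifiers and $k$ variables, and $\equiv_{C^k}$ for equivalence in this logic. This is also the equivalence computed by the $(k-1)$-dimensional Weisfeiler-Leman algorithm~\cite{CFI92}. For background, and for $\FPC$, see~\cite{Otto97}.

We treat the number of edges between $u$ and $v$ as part of the atomic type of $(u,v)$. In a game, we do the same with the number of edges from $u$ to $v$ that carry each given relation. In the encoding of~\cite{DM25}, where edges are elements of the structure, these numbers are expressed by a single counting quantifier. So, for $k\ge3$, equivalence of such encodings implies equivalence in our sense. Our graphs and games may also carry additional relations.

The \emph{counting width} of a gap problem is the function that maps $n$ to the least $k$ such that no positive instance of size at most $n$ is $C^k$-equivalent to a negative one. We use the following lower bound, only in Section~\ref{sec:reductions}.

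\begin{theorem}[Atserias-Dawar~\cite{AD19}]\label{thm:xor}
For every $\epsilon\in(0,\frac12)$ there is an $\alpha>0$ such that, for arbitrarily large $N$, there are two $C^{\lfloor\alpha N\rfloor}$-equivalent 3XOR instances on $N$ variables, of which one is satisfiable and the other is at most $(\frac12+\epsilon)$-satisfiable.
\end{theorem}

\paragraph*{Types and cells}
Let $\bar a$ be a tuple of vertices of $G$, and let $(G,\bar a)$ be the expansion of $G$ by constants naming them. The \emph{type} $\tp(u,v)$ of a pair is the set of $C^3$ formulas $\varphi(x,y)$ that it satisfies in $(G,\bar a)$. Two vertices $u$ and $v$ lie in the same \emph{cell} if $\tp(u,u)=\tp(v,v)$. Note that $\tp(u,v)$ determines the cells of $u$ and $v$, and that $\pi$ is constant on each cell. We write $m(G)$ for the size of the largest cell when $\bar a$ is empty. Of course, $m(G)\le|V|$.

\section{The Decomposition}\label{sec:decomp}

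Our main theorem says that a partition of a graph can be reproduced in any equivalent graph, with nearly the same sizes and a controlled loss in the cut.

\begin{theorem}\label{thm:main}
Let $\eta>0$, and let $G$ and $H$ be graphs with $G\equiv_{C^k}H$, where $k\ge3+\eta^{-1}\ln m(G)$. Let $\chi$ be a labelling of $G$ with size vector $s$, and put $c=\cut(\chi)$ and $\sigma=\sigma(s)$. Then $H$ has a labelling $\chi'$, with size vector $s'$, such that
\[
\cut(\chi')\le4c+6\sqrt{c\sigma}\qquad\text{and}\qquad\|s'-s\|^2\le8\eta\sigma .
\]
\end{theorem}

The corresponding result for games is the following. In neither theorem do the bounds depend on the number of labels.

\begin{theorem}\label{thm:games}
Let $\epsilon,\delta>0$, and let $G$ and $H$ be $d$-bounded games with $G\equiv_{C^k}H$, where $k\ge3+16\epsilon^{-2}\delta^{-1}\ln m(G)$. Put $\lambda=\lambda_\delta(G)+\epsilon$. Then
\[
\val(H)\ge\val(G)-d\lambda .
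\]
If $d=1$ and $\lambda<1$, then also $1-\val(H)\le(1-\val(G))/(1-\lambda)$.
\end{theorem}

In this section we work inside $G$. We choose the vertices to be named, and we replace a labelling by data that depend only on types. In the next section these data are moved to $H$ and rounded.

\subsection{Types and matrices}

Fix a tuple $\bar a$. Let $\cA$ be the space of real $V\times V$ matrices $M$ such that $M(u,v)$ depends only on $\tp(u,v)$. Let $Q$ be the orthogonal projection of $\RR^V$ onto the vectors that sum to zero on every cell. Thus $I-Q$ replaces a vector by its average on each cell.

For any real $V\times V$ matrix $M$, let $\overline M\in\cA$ be obtained by averaging the entries of $M$ over each type. This is the orthogonal projection onto $\cA$ for the inner product $\langle M,N\rangle=\sum_{u,v}M(u,v)N(u,v)$. In particular,
\begin{equation}\label{eq:avg}
\langle\overline M,N\rangle=\langle M,N\rangle\qquad\text{for all }N\in\cA .
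\end{equation}
The next lemma collects standard facts about coherent algebras~\cite{Higman75}. We include the proof for completeness.

\begin{lemma}\label{lem:algebra}
\leavevmode
\begin{enumerate}
\item The space $\cA$ contains $I$, $\mu$, $D$ and $Q$. It is closed under transposition, matrix product and entrywise application of functions. Every member of $\cA$ commutes with $Q$.
\item If $M$ is positive semidefinite, then so is $\overline M$, and the positive semidefinite square root of $\overline M$ lies in $\cA$.
\item If $G\equiv_{C^k}H$ and $k\ge|\bar a|+3$, then there is a tuple $\bar b$ with $(G,\bar a)\equiv_{C^3}(H,\bar b)$. Each type is then realized by the same number of pairs in the two structures. For $M\in\cA$, let $M'$ be the matrix on $H$ that has the same entry as $M$ on each type. The map $M\mapsto M'$ is linear and injective. It preserves the operations in (1), and it takes the four matrices named there to their counterparts for $(H,\bar b)$.
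\end{enumerate}
\end{lemma}

\begin{proof}
Any finite set of types can be told apart by $C^3$ formulas. So, for types $r$ and $r'$, the number of $w$ with $\tp(u,w)=r$ and $\tp(w,v)=r'$ is expressed by a $C^3$ formula in $(u,v)$, and is determined by $\tp(u,v)$. This gives closure under products. Similarly, the type of $(u,u)$ determines the size of the cell of $u$, the degree of $u$, and the number of $v$ with any given $\tp(u,v)$. The other membership and closure claims follow. For $M\in\cA$ and a cell $C$, the sum $\sum_{v\in C}M(u,v)$ depends only on the cell of $u$. Hence $M$ and $M^T$ both preserve the span of the indicators of cells, and $M$ commutes with $Q$. This proves (1).

For (2), note that $\overline M$ is symmetric. The projection $N$ onto the sum of its negative eigenspaces is a polynomial in $\overline M$, so $N\in\cA$. By~\eqref{eq:avg}, $\langle\overline M,N\rangle=\langle M,N\rangle\ge0$, and so $N=0$. The square root is also a polynomial in $\overline M$.

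For (3), suppose that no $\bar b$ is suitable. For each $\bar b$, choose a $C^3$ sentence that is true in $(G,\bar a)$ and false in $(H,\bar b)$. Take the conjunction, replace the constants by new variables and quantify these existentially. The result is a $C^k$ sentence that distinguishes $G$ from $H$, a contradiction. For a suitable $\bar b$, all the numbers considered in the first paragraph agree in the two structures, and this gives the remaining claims.
\end{proof}

\subsection{Stable tuples}

A vertex $y$ splits each cell into parts, according to the value of $\tp(u,y)$. Choose a largest part of each cell, and let $X_y$ be the union of all the other parts.

\begin{definition}
The tuple $\bar a$ is \emph{$\eta$-stable} if $\pi(X_y)\le\eta$ for every vertex $y$.
\end{definition}

\begin{lemma}\label{lem:stable}
For every $\eta>0$, there is an $\eta$-stable tuple of length at most $\eta^{-1}\ln m(G)$.
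\end{lemma}

\begin{proof}
Let $W(\bar a)=\sum_u\pi(u)\ln|C(u)|$, where $C(u)$ is the cell of $u$ in $(G,\bar a)$. Then $W$ is non-negative, and it is at most $\ln m(G)$ for the empty tuple. Suppose that $\pi(X_y)>\eta$, and append $y$ to $\bar a$. Two vertices $u,u'$ with $\tp(u,y)\ne\tp(u',y)$ now lie in different cells. So, if the largest part of an old cell $C$ has size $(1-\rho_C)|C|$, then every new cell inside $C$ has at most this size. Since $\pi$ is constant on $C$, the potential falls by at least
\[
\sum_C\pi(C)\ln\frac1{1-\rho_C}\ \ge\ \sum_C\pi(C)\rho_C\ =\ \pi(X_y)\ >\ \eta .
\]
This can happen at most $\eta^{-1}\ln m(G)$ times.
\end{proof}

Stability is used only through the following lemma.

\begin{lemma}[Concentration]\label{lem:sparse}
Let $\bar a$ be $\eta$-stable and let $y$ be a vertex. Suppose that $x:V\to\RR^q$ sums to zero on every cell, and that $x(u)$ depends only on $\tp(u,y)$. Then
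\[
\|x\|_{1,\pi}^2\le4\eta\,\|x\|_{2,\pi}^2 .
\]
\end{lemma}

\begin{proof}
Let $C$ be a cell. As $x$ is constant on $C\setminus X_y$ and sums to zero on $C$,
\[
\sum_{u\in C\setminus X_y}\|x(u)\|=\Bigl\|\sum_{u\in C\setminus X_y}x(u)\Bigr\|=\Bigl\|\sum_{u\in C\cap X_y}x(u)\Bigr\|\le\sum_{u\in C\cap X_y}\|x(u)\| .
\]
Multiply by the value of $\pi$ on $C$ and sum over the cells. By the Cauchy-Schwarz inequality,
\[
\|x\|_{1,\pi}\le2\sum_{u\in X_y}\pi(u)\|x(u)\|\le2\sqrt{\pi(X_y)}\,\|x\|_{2,\pi}. \qedhere
\]
\end{proof}

\subsection{Splitting a labelling}

We now replace a labelling by two objects. The first gives each vertex a distribution over labels. The second is a matrix that records how the deviations from these distributions are correlated. We write $R_u$ for the row of a matrix $R$ indexed by $u$.

\begin{definition}\label{def:relaxed}
A \emph{relaxed labelling} of a graph, with parameters $(s,c,\eta)$, consists of a probability vector $g(u)\in\RR^q$ for each vertex $u$ and a real $V\times V$ matrix $R$, such that:
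\begin{enumerate}
\item[(R1)] $\|R_u\|^2=1-\|g(u)\|^2$ for every $u$;
\item[(R2)] $\sum_u\pi(u)g(u)=s$;
\item[(R3)] $\sum_{u,v}\mu(u,v)\,\TV(g(u),g(v))\le c$;
\item[(R4)] $\sum_{u,v}\mu(u,v)\,\|R_u-R_v\|^2\le2c$;
\item[(R5)] $\sum_y\bigl(\sum_u\pi(u)|R(u,y)|\bigr)^2\le4\eta\,\sigma(s)$.
\end{enumerate}
\end{definition}

We write $\kappa(u)=1-\|g(u)\|^2$. By (R2) and convexity,
\begin{equation}\label{eq:kappa}
\sum_u\pi(u)\kappa(u)\le\sigma(s).
\end{equation}

\begin{lemma}\label{lem:split}
Let $\bar a$ be $\eta$-stable, and let $\chi$ be a labelling of $G$ with size vector $s$ and $\cut(\chi)=c$. Then $G$ has a relaxed labelling $(g,R)$ with parameters $(s,c,\eta)$ in which $g$ is constant on cells and $R\in\cA$.
\end{lemma}

\begin{proof}
Let $f(u)\in\RR^q$ be the standard basis vector indexed by $\chi(u)$. Let $g(u)$ be the average of $f$ over the cell of $u$, and let $r=f-g$. Write $f_a,g_a,r_a\in\RR^V$ for the coordinates, so that $r_a=Qf_a$. Put
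\[
M=\sum_ar_ar_a^T,\qquad K=\overline M,\qquad R=K^{1/2}.
\]
By Lemma~\ref{lem:algebra}(2), $R$ is a well-defined symmetric matrix in $\cA$.

The entry $K(u,u)=\|R_u\|^2$ is the average of $\|f(w)-g(u)\|^2$ over the vertices $w$ in the cell of $u$. This average is $1-\|g(u)\|^2$, which gives (R1). Condition (R2) holds because $\pi$ is constant on cells.

For (R3), let $C$ and $C'$ be cells with $\mu(C\times C')>0$, and draw $(u,v)$ from $\mu$ conditioned on $C\times C'$. All vertices of $C$ have the same number of edges to $C'$, and conversely. So $u$ is uniform in $C$ and $v$ is uniform in $C'$. Hence $(\chi(u),\chi(v))$ is a coupling of the distributions that $g$ assigns to the two cells, and their distance is at most $\Pr[\chi(u)\ne\chi(v)]$. Averaging over the pairs of cells gives (R3).

For (R4), let $L=D-\mu$. This matrix is positive semidefinite, lies in $\cA$ and commutes with $Q$. Thus $f_a^TLf_a=g_a^TLg_a+r_a^TLr_a\ge r_a^TLr_a$. Using~\eqref{eq:avg},
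\[
\sum_{u,v}\mu(u,v)\|R_u-R_v\|^2=2\langle K,L\rangle=2\langle M,L\rangle\le2\sum_af_a^TLf_a=\sum_{u,v}\mu(u,v)\|f(u)-f(v)\|^2=2c .
\]

For (R5), let $C$ be a cell. The matrix $1_C1_C^T$ is in $\cA$, so
\[
\|R1_C\|^2=\langle K,1_C1_C^T\rangle=\langle M,1_C1_C^T\rangle=\sum_a(r_a^T1_C)^2=0 .
\]
Since $R$ is symmetric, each of its columns sums to zero on every cell. Also, $R(u,y)$ depends only on $\tp(u,y)$. Lemma~\ref{lem:sparse} therefore applies to every column. The left-hand side of (R5) is then at most
\[
4\eta\sum_y\sum_u\pi(u)R(u,y)^2=4\eta\sum_u\pi(u)\kappa(u),
\]
and we conclude by~\eqref{eq:kappa}.
\end{proof}

\section{Invariance}\label{sec:inv}

\subsection{Correlated sampling}

Let $(E_i)_{i\in J}$ be a finite family of independent exponential random variables of rate $1$. For a non-zero vector $w\in\RR_{\ge0}^J$, let $\iota(w)$ be the index $i$ that minimizes $E_i/w_i$, where division by zero gives $\infty$. Then $\iota(w)=i$ with probability $w_i/\sum_jw_j$. The following bound is well known (compare~\cite{KT02}).

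\begin{lemma}\label{lem:sampling}
For non-zero $w,w'\in\RR_{\ge0}^J$,
\[
\Pr[\iota(w)\ne\iota(w')]\le\frac{\sum_i|w_i-w'_i|}{\sum_i\max(w_i,w'_i)} .
\]
\end{lemma}

\begin{proof}
Both indices are equal to $i$ if $E_i/\min(w_i,w'_i)<E_j/\max(w_j,w'_j)$ for all $j\ne i$. This event has probability at least $\min(w_i,w'_i)/\sum_j\max(w_j,w'_j)$. Now sum over $i$ and take the complement.
\end{proof}

\subsection{Rounding}

The next lemma is about an arbitrary graph and makes no reference to logic. Each vertex uses its row of $R$ to choose a leader, and vertices with the same leader share the randomness with which they choose their labels. Condition (R4) makes adjacent vertices likely to have the same leader. Condition (R5) keeps the followers of any one leader from having much effect on the sizes.

\begin{lemma}\label{lem:round}
Suppose that a graph has a relaxed labelling with parameters $(s,c,\eta)$, and put $\sigma=\sigma(s)$. Then it has a labelling $\chi'$, with size vector $s'$, such that $\cut(\chi')\le4c+6\sqrt{c\sigma}$ and $\|s'-s\|^2\le8\eta\sigma$.
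\end{lemma}

\begin{proof}
Take one sampler $\iota$ with index set $V$ and, for each $y\in V$, a sampler $\iota_y$ with index set $[q]$, all independent. If $\kappa(u)=0$, then $g(u)$ is concentrated on one label, and we let $\chi'(u)$ be that label. Otherwise, put $w_u(y)=R(u,y)^2$. The entries of $w_u$ sum to $\kappa(u)$, by (R1). Define
\[
h(u)=\iota(w_u),\qquad\chi'(u)=\iota_{h(u)}(g(u)).
\]
Conditionally on $h$, each $\chi'(u)$ has distribution $g(u)$, and vertices with different leaders $h(u)$ receive independent labels. In particular $\EE s'=s$, by (R2).

\medskip\noindent\textbf{The cut.}
Fix $u$ and $v$, and write $\tau=\TV(g(u),g(v))$. We claim that
\begin{equation}\label{eq:edge}
\Pr[\chi'(u)\ne\chi'(v)]\le2\tau+2\|R_u-R_v\|\sqrt{\kappa(u)} .
\end{equation}
Independent samples from $g(u)$ and $g(v)$ differ with probability
\[
1-g(u)^Tg(v)=\kappa(u)+g(u)^T(g(u)-g(v))\le\kappa(u)+\tau .
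\]
By symmetry, this probability is at most $\kappa_-+\tau$, where $\kappa_-$ and $\kappa_+$ denote the smaller and the larger of $\kappa(u)$ and $\kappa(v)$. If $\kappa_-=0$, then one of the labels is constant and~\eqref{eq:edge} follows.

Otherwise, let $p=\Pr[h(u)\ne h(v)]$. When the leaders agree, the labels differ with probability at most $2\tau$, by Lemma~\ref{lem:sampling}. Hence
\[
\Pr[\chi'(u)\ne\chi'(v)]\le(1-p)\,2\tau+p(\kappa_-+\tau)\le2\tau+p\kappa_- .
\]
By Lemma~\ref{lem:sampling} and the Cauchy-Schwarz inequality,
\[
p\le\frac{\sum_y|R(u,y)^2-R(v,y)^2|}{\kappa_+}\le\frac{\|R_u-R_v\|\,\|R_u+R_v\|}{\kappa_+}\le\frac{2\|R_u-R_v\|}{\sqrt{\kappa_+}} .
\]
Since $\kappa_-/\sqrt{\kappa_+}\le\sqrt{\kappa(u)}$, this proves~\eqref{eq:edge}. Average~\eqref{eq:edge} over $\mu$, and apply (R3), (R4), \eqref{eq:kappa} and the Cauchy-Schwarz inequality. We get
\begin{equation}\label{eq:cut}
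\EE\,\cut(\chi')\le2c+2\sqrt{2c\sigma}.
\end{equation}

\medskip\noindent\textbf{The sizes.}
We have
\[
\EE\|s'-s\|^2=\sum_{u,v}\pi(u)\pi(v)\,\Gamma(u,v),\qquad\text{where }\Gamma(u,v)=\Pr[\chi'(u)=\chi'(v)]-g(u)^Tg(v).
\]
We claim that $\Gamma(u,v)\le\sum_y|R(u,y)||R(v,y)|$. If $\kappa(u)$ or $\kappa(v)$ is zero, then $\Gamma(u,v)=0$, so assume that both are positive.

The event $h(u)\ne h(v)$ contributes nothing to $\Gamma(u,v)$. Given $h(u)=h(v)$, the labels agree with probability at most $\sum_a\min(g_a(u),g_a(v))$. For $0\le x\le x'\le1$,
\[
\min(x,x')-xx'=x(1-x')\le\sqrt{x(1-x)\,x'(1-x')} .
\]
Apply this in each coordinate and note that $\sum_ag_a(u)(1-g_a(u))=\kappa(u)$. The Cauchy-Schwarz inequality gives
\[
\Gamma(u,v)\le\Pr[h(u)=h(v)]\,\sqrt{\kappa(u)\kappa(v)} .
\]
On the other hand,
\[
\Pr[h(u)=h(v)]\le\sum_y\min\Bigl(\frac{w_u(y)}{\kappa(u)},\frac{w_v(y)}{\kappa(v)}\Bigr)\le\frac{\sum_y|R(u,y)||R(v,y)|}{\sqrt{\kappa(u)\kappa(v)}} .
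\]
This proves the claim. By (R5),
\begin{equation}\label{eq:size}
\EE\|s'-s\|^2\le4\eta\sigma .
\end{equation}

By Markov's inequality, each of $\cut(\chi')$ and $\|s'-s\|^2$ exceeds twice its bound in~\eqref{eq:cut} or~\eqref{eq:size} with probability strictly less than $\frac12$. So there is an outcome in which neither does. As $4\sqrt2<6$, this outcome is as required.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

By Lemma~\ref{lem:stable}, there is an $\eta$-stable tuple $\bar a$ in $G$ with $|\bar a|+3\le k$. Let $(g,R)$ be given by Lemma~\ref{lem:split}, and let $\bar b$ be given by Lemma~\ref{lem:algebra}(3). Define $g'$ on $H$ to take the same value as $g$ on corresponding cells, and let $R'$ be the image of $R$.

We check that $(g',R')$ is a relaxed labelling of $H$ with parameters $(s,c,\eta)$. Let $|R|$ be the entrywise absolute value of $R$. The matrices $RR^T$ and $|R||R|^T$ are mapped to $R'R'^T$ and $|R'||R'|^T$, so (R1) is preserved. The left-hand side of (R5) equals
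\[
\sum_{u,v}\pi(u)\pi(v)\,(|R||R|^T)(u,v).
\]
Thus the left-hand side of each of (R2)--(R5) is a sum, over vertices or pairs, of a quantity that depends only on the type and has the same value in the two structures. Since each type is realized equally often in $G$ and in $H$, the sums agree. Lemma~\ref{lem:round}, applied to $H$, completes the proof.\qed

\subsection{Large eigenvalues}

For games we use Lemma~\ref{lem:sparse} to bound eigenvalues. Let $\cA_q$ be the algebra of matrices $B$, indexed by $V\times[q]$, whose $q\times q$ block $B(u,v)$ depends only on $\tp(u,v)$. We let $Q$ and $D$ act on $V\times[q]$ through the first coordinate. By Lemma~\ref{lem:algebra}(1), every member of $\cA_q$ commutes with $Q$.

\begin{lemma}\label{lem:spectral}
Let $\bar a$ be $\eta$-stable, where $\eta=\epsilon^2\delta/16$, and put $\lambda=\lambda_\delta(G)+\epsilon$. Let $B\in\cA_q$ be symmetric, with $\|B(u,v)\|\le d\,\mu(u,v)$ for all $u,v$. Then every $r:V\to\RR^q$ that sums to zero on each cell satisfies
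\[
|r^TBr|\le d\lambda\,\|r\|_{2,\pi}^2 .
\]
\end{lemma}

\begin{proof}
It suffices to show that every non-zero eigenvalue $\theta$ of the symmetric matrix $N=D^{-1/2}BD^{-1/2}Q$ has $|\theta|\le d\lambda$. The projection onto the $\theta$-eigenspace is a polynomial in $N$, so it belongs to $\cA_q$. Its range lies in the range of $Q$. Let $z$ be a non-zero column of this projection, indexed by $(y,b)$, and let $x=D^{-1/2}z$.

The function $x:V\to\RR^q$ sums to zero on each cell, and $x(u)$ depends only on $\tp(u,y)$. Put $\psi(u)=\|x(u)\|$, and scale $x$ so that $\|\psi\|_{2,\pi}=1$. Then
\[
|\theta|=|x^TBx|\le d\,\psi^T\mu\psi,
\]
and $\|\psi\|_{1,\pi}^2\le4\eta$ by Lemma~\ref{lem:sparse}.

Let $t=\|\psi\|_{1,\pi}/\delta$, and write $\psi=\psi_0+\psi_1$ with $\psi_0=\min(\psi,t)$. By Markov's inequality, the support of $\psi_1$ has measure at most $\delta$. Also,
\[
\|\psi_0\|_{2,\pi}^2\le t\,\|\psi\|_{1,\pi}\le4\eta/\delta=\epsilon^2/4 .
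\]
Therefore
\[
\psi^T\mu\psi=\psi_1^T\mu\psi_1+\psi_0^T\mu(\psi+\psi_1)\le\lambda_\delta(G)+2\|\psi_0\|_{2,\pi}\le\lambda. \qedhere
\]
\end{proof}

\subsection{Proof of Theorem~\ref{thm:games}}

Take an $\eta$-stable tuple $\bar a$ with $\eta=\epsilon^2\delta/16$ and $|\bar a|+3\le k$, and a matching tuple $\bar b$ in $H$. Define $B((u,a),(v,b))$ to be the number of edges between $u$ and $v$ that are satisfied when $u$ has label $a$ and $v$ has label $b$, divided by twice the total number of edges. Then $B$ is symmetric and belongs to $\cA_q$. A $0$-$1$ matrix with at most $d$ ones in each row and column has norm at most $d$, so $\|B(u,v)\|\le d\,\mu(u,v)$.

Take an optimal labelling of $G$, and write $f=g+r$ as in the proof of Lemma~\ref{lem:split}. Put $\rho=\|r\|_{2,\pi}^2$, so that $\|g\|_{2,\pi}^2=1-\rho$. Since $B$ commutes with $Q$, Lemma~\ref{lem:spectral} gives
\begin{equation}\label{eq:value}
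\val(G)=f^TBf=g^TBg+r^TBr\le g^TBg+d\lambda\rho .
\end{equation}
Now label the vertices of $H$ independently, each according to the value of $g$ on the corresponding cell. There are no loops, and each type is realized equally often in the two games. So the expected fraction of satisfied edges is $g^TBg$. Hence
\[
\val(H)\ge\val(G)-d\lambda\rho,
\]
and the first claim follows from $\rho\le1$.

If $d=1$, then $g^TBg\le\|g\|_{2,\pi}^2=1-\rho$. For $\lambda<1$, \eqref{eq:value} then gives $\rho\le(1-\val(G))/(1-\lambda)$. Thus
\[
1-\val(H)\le1-\val(G)+\lambda\rho\le\frac{1-\val(G)}{1-\lambda},
\]
which is the second claim.\qed

\section{Consequences}\label{sec:conseq}

\subsection{Small-Set Expansion}

Taking two labels in Theorem~\ref{thm:main} gives the result announced in the abstract.

\begin{theorem}\label{thm:sse}
Let $\epsilon,\delta\in(0,1)$, and let $G$ and $H$ be regular graphs with $G\equiv_{C^k}H$, where $k\ge3+8\epsilon^{-2}\delta^{-1}\ln m(G)$. Then
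\[
\Phi_H(\delta)\le10\sqrt{\Phi_G(\delta)}+\epsilon .
\]
In particular, for every $\gamma\le1/400$ and every $\delta\in(0,1)$, the counting width of $\GapSSE(\gamma,\delta)$ is at most $3+\lceil128\,\delta^{-1}\ln n\rceil$.
\end{theorem}

\begin{proof}
The two graphs have the same number $n$ of vertices. Let $S$ be a set of $\lceil\delta n\rceil$ vertices of $G$ with expansion $\phi=\Phi_G(\delta)$, and put $\beta=\pi(S)\ge\delta$. The labelling given by $S$ and its complement has $c=2\beta\phi$ and $\sigma\le2\beta$. Apply Theorem~\ref{thm:main} with $\eta=\epsilon^2\delta/8$. We obtain a set $S'$ in $H$ with
\[
2\mu\bigl(S'\times(V(H)\setminus S')\bigr)\le8\beta\phi+12\beta\sqrt\phi\le20\beta\sqrt\phi
\quad\text{and}\quad
2(\pi(S')-\beta)^2\le16\eta\beta\le2\epsilon^2\beta^2 .
\]
By adding or removing at most $\epsilon\beta n$ vertices, we can make the measure of $S'$ exactly $\beta$. This changes the measure of the edges leaving it by at most $\epsilon\beta$, and the inequality follows.

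For the last statement, take $\epsilon=\frac14$. If $\Phi_G(\delta)\le1/400$, then $\Phi_H(\delta)\le\frac34<1-\gamma$.
\end{proof}

In the same way, taking $\eta=\epsilon^2/(8q^2)$ shows that a partition into $q$ parts of equal measure, cutting a fraction $c$ of the edges, is matched by a partition into parts of measure $(1\pm\epsilon)/q$ that cuts a fraction at most $10\sqrt c$.

The dependence on $m(G)$ also tells us something about $\FPC$ itself. Say that a graph has \emph{colour class size} at most $b$ if it comes with a linear preorder whose classes have at most $b$ vertices. The graphs of Cai, F\"urer and Immerman~\cite{CFI92}, on which the standard lower bounds are modelled, have bounded colour class size.

\begin{corollary}
Fix $\gamma\le1/400$, $\delta$ and $b$. On graphs of colour class size at most $b$, the problem $\GapSSE(\gamma,\delta)$ has bounded counting width. If it is not $\FPC$ definable on these graphs, then $\PT\ne\NP$.
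\end{corollary}

\begin{proof}
Vertices in different classes of the preorder have different numbers of predecessors, and so lie in different cells. Hence $m(G)\le b$, and Theorem~\ref{thm:sse} bounds the width by a constant $k$.

There is an $\FPC$ interpretation that computes from a structure $G$ an ordered structure $I_k(G)$, which records the size of $G$ in unary and determines $G$ up to $C^k$-equivalence~\cite{Otto97}. The set of all $I_k(G)$ with $G$ a positive instance is in $\NP$. If $\PT=\NP$, then this set is definable in fixed-point logic, by the Immerman-Vardi theorem. Composing with $I_k$ gives an $\FPC$ sentence that is true in the positive instances and false in the negative ones.
\end{proof}

\subsection{Reductions}\label{sec:reductions}

Say that a map $\Theta$ from structures to graphs has \emph{stretch} $t(N)$ if, for all $k\ge3$ and all structures $\mathbb A$ and $\mathbb B$ with $N$ elements,
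\[
\mathbb A\equiv_{C^{t(N)k}}\mathbb B\quad\text{implies}\quad\Theta(\mathbb A)\equiv_{C^k}\Theta(\mathbb B).
\]
First-order and $\FPC$ interpretations have constant stretch and polynomial output size (see~\cite{AD19,Otto97}). The definition places no restriction on the complexity of computing $\Theta$.

\begin{corollary}\label{cor:barrier}
Let $\gamma\le1/400$, $\delta\in(0,1)$ and $\epsilon\in(0,\frac12)$. Suppose that $\Theta$ has stretch $t(N)$ and produces regular graphs with at most $n(N)\ge2$ vertices, where $t(N)\log n(N)=o(N)$. Then $\Theta$ is not a reduction from $\GapXOR(1,\frac12+\epsilon)$ to $\GapSSE(\gamma,\delta)$.

Moreover, no gap problem whose counting width is not $O(\log N)$ has an $\FPC$ reduction to $\GapSSE(\gamma,\delta)$.
\end{corollary}

\begin{proof}
Put $k=3+\lceil128\,\delta^{-1}\ln n(N)\rceil$. If $\Theta$ is a reduction to $\GapSSE(\gamma,\delta)$, then Theorem~\ref{thm:sse} shows that no positive instance with $N$ elements is $C^{t(N)k}$-equivalent to a negative one. Under the first hypothesis $t(N)k=o(N)$, which contradicts Theorem~\ref{thm:xor}. For an $\FPC$ reduction, $t(N)k=O(\log N)$.
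\end{proof}

The second statement applies to the gap problem for 3SAT~\cite{AD19}. It also applies to the problems treated by Dawar and Moln\'ar~\cite{DM25}: $2$-to-$2$ games, unique games with completeness $\frac12$, vertex cover and the colouring of $3$-colourable graphs. Their hard instances are obtained by first-order interpretations from 3XOR instances of linear counting width, so these problems have counting width $N^{\Omega(1)}$. The first statement covers, in addition, constructions on $t$-tuples with stretch $O(t)$ and size $N^{O(t)}$, for all $t=o(\sqrt{N/\log N})$.

\subsection{Games on Small-Set Expanders}

Theorem~\ref{thm:games} restricts the form of any strong lower bound for games.

\begin{corollary}
Let $(G_i,H_i)$ be a sequence of pairs of $d$-bounded games on $n_i$ vertices, with $\val(G_i)\ge c$ and $\val(H_i)\le s$. Suppose that $G_i\equiv_{C^{k_i}}H_i$ and $k_i/\log n_i\to\infty$. Then, for every $\delta>0$,
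\[
\liminf_{i\to\infty}\lambda_\delta(G_i)\ge\frac{c-s}{d} .
\]
\end{corollary}

\begin{proof}
For each fixed $\epsilon>0$, Theorem~\ref{thm:games} applies to all sufficiently large $i$.
\end{proof}

For $2$-to-$2$ games with $c=1$ and $s$ small, the bound is close to $\frac12$. This is the fraction of edges retained by the set of subspaces through a fixed vector in the Grassmann graph, on which the reductions of~\cite{KMS,DM25} are built. So some structure of this kind cannot be avoided. For unique games with $c$ close to $1$ and $s$ close to $0$, the constraint graphs must contain sets of arbitrarily small measure that retain almost all of their edges.

\subsection{Approximate Isomorphism}

Finally, on small-set expanders, equivalence with logarithmically many variables implies a spectral form of approximate isomorphism. This can be seen as a counterpart, for graphs of any density, of the theorem of Dahan et al.~\cite{DGNN26} on edit distance.

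\begin{corollary}
Let $G$ and $H$ be graphs with $G\equiv_{C^k}H$, where $k\ge3+16\epsilon^{-2}\delta^{-1}\ln m(G)$. Then there is a degree-preserving bijection between their vertex sets under which their normalized adjacency matrices differ by at most $2(\lambda_\delta(G)+\epsilon)$ in operator norm.
\end{corollary}

\begin{proof}
Choose $\bar a$ and $\bar b$ as in the proof of Theorem~\ref{thm:games}, and take any bijection that maps each cell to the corresponding cell. Let $N=D^{-1/2}\mu D^{-1/2}$, and write $N=N(I-Q)+NQ$. The entries of $N(I-Q)$ depend only on the cells of the row and column, so the bijection identifies this matrix with $N'(I-Q')$. Lemma~\ref{lem:spectral}, with $q=d=1$ and $B=\mu$, gives $\|NQ\|\le\lambda_\delta(G)+\epsilon$. By Lemma~\ref{lem:algebra}(3), the symmetric matrices $NQ$ and $N'Q'$ have the same minimal polynomial, and hence the same norm.
\end{proof}

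\section{Conclusion}

We have shown that the expansion of small sets is preserved, up to a square root, by equivalence in counting logic with logarithmically many variables. The same holds for partitions into many parts, and the values of games on small-set expanders are nearly preserved as well. Measured by counting width, small-set expansion is therefore exponentially easier than $2$-to-$2$ games or graph colouring. A proof of SSEH would have to use a reduction that is not definable in $\FPC$, or start from a problem of logarithmic counting width.

Several questions remain. The first is whether $\GapSSE$ has bounded counting width on all graphs. We know of no example that needs an unbounded number of variables, but our potential argument does not give a constant. The second is whether the square root in Theorem~\ref{thm:main} is necessary. The constant-factor hardness of uniform sparsest cut~\cite{OAISC} suggests that a linear bound is too much to hope for, but it leaves a wide range open. The third is whether there is an algorithmic counterpart. Our argument says nothing about the difficulty of finding a good set once all cells are singletons. It would be very interesting to know whether an analogue of Lemma~\ref{lem:sparse} holds for sum-of-squares relaxations of polylogarithmic degree.

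\end{document}
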